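\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Optimal restart strategies for a process with partially known statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restart can speed up a random process, but a poor schedule slows it down, and in practice the schedule must be chosen from a few measured statistics. The known constructive criteria are sufficient conditions tied to periodic, Poisson or gamma restart. What is the best guarantee that any protocol can offer? We answer this exactly, for non-instantaneous restart, when the data are the first three moments of the completion time, the first four moments, or the mean, median and mean absolute deviation. In each case we obtain a necessary and sufficient condition for a guaranteed gain, the largest guaranteed efficiency, and an explicit protocol attaining it. Whenever three or four moments permit a gain, this protocol has a strictly better guarantee than every periodic, Poisson or gamma protocol. A gain can be guaranteed even when the coefficient of variation is below unity. We also find the best guaranteed success probability from the moments of the completion time.
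\end{abstract}

\maketitle

\section{Introduction}

Aborting a slow run and starting afresh is a standard way to accelerate randomized algorithms \cite{Alt,Luby}. The same mechanism speeds up diffusive search \cite{EM} and enzymatic turnover \cite{RUK}, and it can favor one of several competing outcomes \cite{Belan18}. For a known distribution of the completion time, the problem of minimizing the mean is settled: periodic restart with a properly tuned period beats every other protocol \cite{Luby,PR,SB}.

Usually much less is known. Universal schedules need no information, but they only approximate the optimum and may do worse than not restarting \cite{Luby,Scaman}. Large relative fluctuations signal that a useful protocol exists without identifying it \cite{Reuveni}, and other universal inequalities constrain the optimally restarted process \cite{SB,Belan24}. Eliazar and Reuveni \cite{ER} gave constructive criteria, which name a beneficial period in terms of simple statistics. Nikitin and Belan \cite{NB} extended this approach to restart with delays, to Poisson and gamma protocols, and to the success probability.

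The criteria of Ref.~\cite{NB} are obtained by fixing a family of protocols and bounding its performance. They are sufficient but not necessary, and different estimates give different recommendations from the same data. To our knowledge, it has not been determined when such data permit a guarantee, how large the guarantee can be, or which protocol delivers it.

Here we answer these questions by optimizing over all protocols. For each set of data we construct a protocol and a worst-case process whose performances coincide, which proves that neither can be improved. The method has classical ingredients. Bounding an average by a touching polynomial goes back to Chebyshev and Markov \cite{KS}. Random thresholds that equalize an adversary's options are familiar from the ski-rental problem \cite{KMMO}, including its version with moment constraints \cite{KKP}. Extremal problems for aging distributions have long been studied in reliability theory \cite{Daley}.

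\section{Optimization of the guaranteed mean completion time}

Each attempt starts with a random delay $t$ and then needs a random time $T\ge0$ to finish. All these variables are independent, and the density $P(T)$ may contain atoms. A protocol ${\cal R}$ is a sequence of cutoffs $\tau_1,\tau_2,\ldots\in(0,\infty]$ with divergent sum. The sequence may be deterministic or random, and is independent of the process. The $j$th attempt is aborted unless $T\le\tau_j$. We write
\[
d=\langle t\rangle,\quad \mu_k=\langle T^k\rangle,\quad \mu=\mu_1,\quad \sigma^2=\mu_2-\mu^2,\quad c_0=\mu+d,
\]
so that $c_0$ is the mean completion time without restart. The best guaranteed mean time and the best guaranteed efficiency are
\begin{equation}\label{V}
V=\inf_{\cal R}\,\sup_P\,\langle T_{\cal R}\rangle,\qquad \eta_*=1-\frac{V}{c_0},
\end{equation}
where $P$ runs over all distributions consistent with the data, and $d$ is known. We say that a gain can be guaranteed if $\eta_*>0$.

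When the data are $\mu_1,\dots,\mu_n$, we write $V=V_n$. We assume that the Hankel matrices $(\mu_{i+j})$ and $(\mu_{i+j+1})$ are positive definite; otherwise the moments already determine $P$. The supremum in Eq.~(\ref{V}) is then unchanged if $P$ runs over the larger class (see Appendix \ref{A})
\begin{equation}\label{class}
{\cal P}_n=\{P:\ \langle T^k\rangle=\mu_k\ \text{for}\ k<n,\ \ \langle T^n\rangle\le\mu_n\}.
\end{equation}
In particular, an upper bound on the highest moment suffices for all the guarantees below.

We need a lower and an upper bound on $V$. Call a distribution \emph{$c$-resistant} if
\begin{equation}\label{res}
d+\langle\min(T,\tau)\rangle\ge c\,\Pr[T\le\tau]\qquad\text{for all }\tau\in(0,\infty].
\end{equation}
For $d=0$ and $c=c_0$ this is the ``new better than used in expectation'' property, which characterizes processes that restart cannot accelerate \cite{Vidmar}. In general, Eq.~(\ref{res}) implies $\langle T_{\cal R}\rangle\ge c$ for every protocol. This is the known dominance of periodic restart \cite{Luby,SB}. To see it, condition on the cutoffs and let $\pi_j$ be the probability that the $j$th attempt is launched. Then
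\begin{equation}\label{lower}
\langle T_{\cal R}\rangle=\sum_j\pi_j\big[d+\langle\min(T,\tau_j)\rangle\big]\ge c\sum_j\pi_j\Pr[T\le\tau_j].
\end{equation}
The last sum is the probability of completion, and if it is below one the mean is infinite. Hence one $c$-resistant distribution consistent with the data proves $V\ge c$. For example, the deterministic process $T=\mu$ is $c_0$-resistant and belongs to ${\cal P}_2$. Thus $V_2=c_0$, and no protocol extracts a guarantee from two moments.

For the upper bound, draw the cutoffs independently from a distribution with finite mean, and put $S(x)=\Pr[\tau\ge x]$. The renewal formula \cite{PR} can be written as
\begin{equation}\label{upper}
\langle T_{\cal R}\rangle=\frac{d+\langle\min(T,\tau)\rangle}{\langle S(T)\rangle}
=c+\frac{d+\langle\tau\rangle-\langle\Psi(T)\rangle}{\langle S(T)\rangle},\qquad
\Psi(x)=cS(x)+\int_x^\infty S(y)\,dy .
\end{equation}
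The protocol therefore guarantees the mean time $c$ if $\langle\Psi(T)\rangle\ge d+\langle\tau\rangle$ for all admissible $P$.

The two bounds meet on the following family. For $0\le a\le b$ and $a+d<c\le c_0$, let
\begin{equation}\label{family}
P_{a,b,c}(T)=\frac{a+d}{c}\,\delta(T-a)+\frac{c-a-d}{c^2}\,e^{-(T-a)/c}\,I(a<T<b)+s\,\delta(T-z),
\end{equation}
where $I$ is the indicator function and
\begin{equation}\label{sz}
s=\Big(1-\frac{a+d}{c}\Big)e^{-(b-a)/c},\qquad g=c_0-c,\qquad \ell=c+\frac gs,\qquad z=b+\ell .
\end{equation}
Integration of the survival function shows that Eq.~(\ref{res}) is an equality for $a\le\tau\le b$, and that the mean is $(c-d-cs)+s\ell=\mu$. For $\tau<a$ the right side of Eq.~(\ref{res}) vanishes. For $b<\tau<z$ only the left side grows, and for $\tau\ge z$ the inequality reads $c_0\ge c$. So $P_{a,b,c}$ is $c$-resistant. Moreover, every cutoff distribution on $[a,b]$ gives it the mean time $c$, that is, $\langle\Psi(T)\rangle=d+\langle\tau\rangle$.

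This yields our main tool. \emph{Suppose that $P_{a,b,c}$ is consistent with the data and minimizes $\langle\Psi(T)\rangle$ among all such distributions, for some cutoff density on $[a,b]$. Then $V=c$, and that density is optimal.}

To find the density, we prescribe $\Psi$. For a polynomial $w$ with $w(b)=0$, define
\begin{equation}\label{rhow}
\rho_w(x)=\frac1c\Big[-w'(b)\,e^{(x-b)/c}+\int_x^b e^{(x-y)/c}\,w''(y)\,dy\Big].
\end{equation}
This function solves $\rho_w-c\rho_w'=w''$ with $c\rho_w(b)=-w'(b)$. Suppose that $\rho_w\ge0$ on $[a,b]$ and $N=\int_a^b\rho_w\,dx>0$, and take $\rho=\rho_w/N$ on $[a,b]$ as the cutoff density. On this interval $\Psi'=-c\rho-S$ and $\Psi''=\rho-c\rho'$, while $\Psi(b)=0$. Consequently,
\begin{equation}\label{Psi}
\Psi(x)=\begin{cases}\Psi(a)+a-x,& x<a,\\ w(x)/N,& a\le x\le b,\\ 0,& x>b.\end{cases}
\end{equation}

\subsection{Median-based strategy}

Suppose we know $\mu$, a median $m$, and the mean absolute deviation $\Delta=\langle|T-m|\rangle<\mu$. Then $u=\mu-\Delta$ is the mean of the lower half of the distribution, $\mu+\Delta$ is the mean of the upper half, and $0<u\le m\le\mu+\Delta$. Let $\hat c>2d$ be the unique root of
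\begin{equation}\label{chat}
\hat c\,\big[1-\ln(2-2d/\hat c)\big]=u+2d .
\end{equation}
The exact guarantee is
\begin{equation}\label{Vmed}
V=\min\{c_0,\ u+m+2d,\ \hat c\}.
\end{equation}

The first entry is achieved by not restarting. The second is achieved by restart with period $m$, as shown in Refs.~\cite{ER,NB}. To achieve the third, set $c=\hat c$, $a=0$, $b=c-u-2d$ and $w=b-x$. Equation (\ref{rhow}) gives
\begin{equation}\label{rhomed}
\rho(\tau)\propto e^{\tau/\hat c},\qquad 0<\tau\le b,
\end{equation}
a density of the ski-rental form \cite{KMMO}. By Eq.~(\ref{chat}), $N=1-e^{-b/c}=(b+u)/[2(c-d)]$. Since $\langle\tau\rangle=\Psi(0)-c=b/N-c$, we have $d+\langle\tau\rangle=(b-u)/(2N)$. Keeping only the lower half of the distribution in the average of $\Psi=(b-x)_+/N$ gives $\langle\Psi(T)\rangle\ge(b-u)/(2N)$, as required. Appendix \ref{B} constructs a process for which no protocol does better than Eq.~(\ref{Vmed}).

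For $d=0$ we have $\hat c=u/(1-\ln2)$, so a gain can be guaranteed if and only if
\begin{equation}
\Delta>\min(m,\ \mu\ln2).
\end{equation}
The earlier condition is $\Delta>m$. If $m=\mu$ and $\Delta=0.9\mu$, for instance, that condition fails, yet Eq.~(\ref{rhomed}) guarantees an efficiency of $0.67$.

\subsection{Three-moment strategy}\label{three}

Now let $\mu,\mu_2,\mu_3$ be known. Put $D=2\mu c_0-\mu_2$; the Poisson criteria of Ref.~\cite{NB} require $D<0$. Define
\begin{equation}\label{threshold}
\mu_3^*=\begin{cases}
\infty,& D<0,\\[2pt]
c_0\Big[6\mu c_0-5D+3D\ln\dfrac{D}{\mu c_0}\Big],& 0\le D<\mu c_0,\\[6pt]
\mu_2^2/\mu,& D\ge\mu c_0,
\end{cases}
\end{equation}
with $0\ln0=0$. Our central result is the following.

\emph{A gain can be guaranteed if and only if $\mu_3<\mu_3^*$. In that case the equations
\begin{align}
\mu_2&=2\mu c+2gb+g^2/s-c^2s,\label{m2}\\
\mu_3&=3gb^2+6c^2(c-d)-6c^2s(b+c)+s\ell^2(3b+\ell),\label{m3}
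\end{align}
with $s,g,\ell$ given by Eq.~(\ref{sz}) at $a=0$, have a unique solution with $b>0$ and $d<c<c_0$. Then $V_3=c$, and an optimal protocol draws its cutoffs independently from
\begin{equation}\label{rho3}
\rho(\tau)\propto(\ell^2-4c\ell+6c^2)\,e^{(\tau-b)/c}+2c\,[\,2\ell-3c+3(b-\tau)\,],\qquad 0<\tau\le b .
\end{equation}}

Equations (\ref{m2}) and (\ref{m3}) state that $P_{0,b,c}$ has the prescribed moments. Appendix \ref{C} derives them, determines when they are solvable, and shows that $V_3=c_0$ otherwise. Given a solution, choose
\begin{equation}
w_3(x)=(b-x)(z-x)^2 .
\end{equation}
We have $w_3'(b)=-\ell^2<0$, and $w_3''=4(z-x)+2(b-x)>0$ for $x\le b$. Hence $\rho_{w_3}>0$ on $[0,b]$, and evaluating Eq.~(\ref{rhow}) gives Eq.~(\ref{rho3}).

For $x>b$ the polynomial $w_3$ is nonpositive, and it vanishes at $z$. By Eq.~(\ref{Psi}), $N\Psi\ge w_3$ on $[0,\infty)$, with equality on the support of $P_{0,b,c}$. The average of the cubic $w_3$ is fixed by the three moments. Therefore $P_{0,b,c}$ minimizes $\langle\Psi(T)\rangle$, which proves $V_3=c$.

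The improvement is of two kinds, which we illustrate at $d=0$. First, a guarantee can exist when the coefficient of variation is below unity. For $\mu=1$ and $\sigma^2=1/2$, the admissible third moments are $\mu_3>9/4$, and a gain is guaranteed whenever $\mu_3<\frac72-\frac32\ln2\approx2.46$. No Poisson or gamma criterion of Ref.~\cite{NB} applies to such data.

Second, the efficiency is higher where those criteria do apply. The best Poisson estimate of Ref.~\cite{NB} is
\begin{equation}
\eta_{\rm P}=\frac{\mu_2\,(\sqrt{\mu_2}-\sqrt2\,\mu)^2}{\mu\,(\mu_3+2\mu\mu_2-2\sqrt2\,\mu_2^{3/2})}.
\end{equation}
Take $\mu=1$, $c=1/2$ and $s=1/8$, so that $b=\frac32\ln2$, $\mu_2\approx4.008$ and $\mu_3\approx21.37$. Then $\eta_*=1/2$, whereas $\eta_{\rm P}\approx0.21$. For $D<0$ and $\mu_3\to\infty$, Appendix \ref{C} gives $\eta_*\simeq D^2/(c_0\mu_3)$. Thus $\eta_*/\eta_{\rm P}\to(1+\mu\sqrt{2/\mu_2})^2$, a factor that approaches four near the threshold $D=0$.

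\subsection{Four-moment strategy}

The gamma strategy of Ref.~\cite{NB} also uses $\mu_4$. With this information there are exactly two possibilities.

\emph{If the equations
\begin{equation}\label{m4}
\int T^kP_{a,b,c}(T)\,dT=\mu_k,\qquad k=2,3,4,
\end{equation}
have a solution with $0\le a<b$ and $a+d<c<c_0$, then $V_4=c$. An optimal cutoff density is then proportional to $\rho_{w_4}$ on $[a,b]$, where
\begin{equation}\label{w4}
w_4=\lambda w_3-v,\qquad v(x)=(b-x)^2(z-x)^2,\qquad \lambda=\rho_v(a)/\rho_{w_3}(a).
\end{equation}
If there is no such solution, the fourth moment is of no help and $V_4=V_3$.}

The second statement is proved in Appendix \ref{D}. To prove the first, note that $v'(b)=0$ and $v''>0$ for $x\le b$, so $\lambda>0$. By construction, $\rho_{w_4}(a)=0$ and $\rho_{w_4}(b)=\lambda\ell^2/c>0$.

The quartic $w_4=(z-x)^2(b-x)(x-b+\lambda)$ has leading coefficient $-1$ and roots $b-\lambda<b<z$, the last one double. By Rolle's theorem, $w_4''$ has two roots $r_1<r_2$ with $r_2>b$. It is negative for $x<r_1$ and positive between the roots. Since
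\begin{equation}
\frac{d}{dx}\big[e^{-x/c}\rho_{w_4}(x)\big]=-\frac1c\,e^{-x/c}\,w_4''(x),
\end{equation}
the bracket increases up to $r_1$ and then decreases up to $r_2$. It vanishes at $a$ and is positive at $b$. Hence $r_1>a$ and $\rho_{w_4}>0$ on $(a,b]$, so the density is legitimate.

It remains to compare $N\Psi$ with $w_4$ outside $[a,b]$. For $x>b$ we have $w_4\le0$, with equality at $z$. For $x<a$ the function $w_4$ is concave, and $w_4'(a)=-c\rho_{w_4}(a)-N=-N$. By Eq.~(\ref{Psi}), $N\Psi$ coincides there with the tangent to $w_4$ at $a$, and so lies above $w_4$. Thus $N\Psi\ge w_4$ everywhere, with equality on the support of $P_{a,b,c}$. As before, $V_4=c$.

There is also a simple sufficient condition in terms of $\kappa_3=\langle(T-\mu)^3\rangle$. For $D>0$, a gain can be guaranteed for every finite $\mu_4$ if
\begin{equation}\label{skew}
\kappa_3>2\big[c_0^3-(c_0^2-\sigma^2)^{3/2}\big].
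\end{equation}
Indeed, if $V_4=c_0$, then ${\cal P}_4$ contains a $c_0$-resistant distribution, by Eq.~(\ref{minimax}) below. For it, Eq.~(\ref{res}) reads $\langle(T-\tau)_+\rangle\le c_0\Pr[T>\tau]$. Multiplying by $6(\tau-a)$ and integrating over $\tau>a\ge0$ gives $\langle(T-a)_+^3\rangle\le3c_0\langle(T-a)_+^2\rangle$, and therefore
\begin{equation}\label{shifted}
\langle(T-a)^3\rangle\le3c_0\langle(T-a)^2\rangle .
\end{equation}
The choice $a=\sqrt{c_0^2-\sigma^2}-d$, which is positive because $D=c_0^2-d^2-\sigma^2$, contradicts Eq.~(\ref{skew}).

The gamma criterion of Ref.~\cite{NB} is the violation of Eq.~(\ref{shifted}) at $a=0$. For $d=0$ it requires $\kappa_3>2\mu^3$ whatever the variance. At $\sigma=\mu/2$, Eq.~(\ref{skew}) lowers this threshold to about $0.70\mu^3$.

Finally, whenever $V_n<c_0$ for $n=3$ or $4$, every Poisson, gamma or periodic protocol is strictly suboptimal. Let $P_*=P_{a,b,c}\in{\cal P}_n$ be the worst-case distribution. For it, Eq.~(\ref{res}) is strict when $\tau>b$. This excludes Poisson and gamma cutoffs and all periods above $b$, while periods below $a$ never complete.

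For a period $\tau\in[a,b]$ we have $\Psi=(c+\tau-x)I(x\le\tau)$, which is not a polynomial on the support of $P_*$. If $\tau>a$, the polynomial would be $c+\tau-x$, which is negative at $z$. If $\tau=a$, it would be zero, although $\Psi(a)=c$. Let $h\ne0$ be the component of $\Psi$ orthogonal in $L^2(P_*)$ to all polynomials of degree at most $n$. For small $\epsilon>0$, the distribution $(1-\epsilon h)P_*$ has the same $n$ moments and a smaller $\langle\Psi\rangle$. By Eq.~(\ref{upper}), its mean time exceeds $c$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{llll}
Data & Sufficient condition \cite{NB} & Necessary and sufficient condition & Optimal cutoff\\ \hline
$\mu,m,\Delta$ & $u+m+2d<c_0$ & $\min(u+m+2d,\hat c)<c_0$ & $m$ or Eq.~(\ref{rhomed})\\
$\mu,\mu_2,\mu_3$ & $D<0$ & $\mu_3<\mu_3^*$ & Eq.~(\ref{rho3})\\
$\mu,\mu_2,\mu_3,\mu_4$ & $D<0$ or $\mu_3>3c_0\mu_2$ & $\mu_3<\mu_3^*$ or Eq.~(\ref{m4}) is solvable & Eq.~(\ref{rho3}) or (\ref{w4})
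\end{tabular}
\end{ruledtabular}
\caption{Conditions for a guaranteed reduction of the mean completion time, and the protocols that give the largest guarantee.}
\label{table}
\end{table}

\subsection{Higher moments}

For any $n\ge2$, Appendix \ref{E} establishes the identity
\begin{equation}\label{minimax}
V_n=\max_{P\in{\cal P}_n}\ \inf_\tau\ \langle T_\tau\rangle ,
\end{equation}
where $T_\tau$ is the completion time under restart with period $\tau$. A single protocol, fixed in advance, thus has the same worst case as an observer who learns $P$ before tuning the period. In particular, a gain can be guaranteed exactly when ${\cal P}_n$ contains no $c_0$-resistant distribution. If the true distribution is determined by its full sequence of moments, then $V_n$ decreases to its true optimum $\inf_\tau\langle T_\tau\rangle$ as $n\to\infty$.

\section{Optimization of the guaranteed success probability}

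Let an uninterrupted attempt end in success with probability $p\in(0,1)$, and let $T_s$ and $T_f$ be the durations of successful and failed attempts. For independent cutoffs, the restarted process succeeds with probability \cite{Belan18}
\begin{equation}
p_{\cal R}=p\,\frac{\langle S(T_s)\rangle}{\langle S(T)\rangle},
\end{equation}
regardless of the delays. Suppose we know $p$, $\langle T_s^k\rangle$, $\mu_k$ and $\mu_l$ for some $0<k<l$. We seek $p_*=\sup_{\cal R}\inf_Pp_{\cal R}$. Put $x_s=\langle T_s^k\rangle^{1/k}$.

\subsection{General strategy}

Assume first that $x_s^k<\mu_k$. The point $(\mu_k,\mu_l)$ lies strictly above the convex curve $(x^k,x^l)$. The ray from $(x_s^k,x_s^l)$ through this point meets the curve once more. Hence there are unique $q\in(0,1)$ and $z>x_s$ such that
\begin{equation}
qx_s^k+(1-q)z^k=\mu_k,\qquad qx_s^l+(1-q)z^l=\mu_l .
\end{equation}
Then the exact guarantee and an optimal protocol are
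\begin{equation}\label{success}
p_*=\frac pq,\qquad S(x)=B(x/z)\,I(x\le z),\qquad B(\xi)=1-\frac{l\xi^k-k\xi^l}{l-k}.
\end{equation}

The function $B$ decreases from one to zero on $[0,1]$ and is nonnegative for all $\xi\ge0$. Also, $S$ is a convex function of $x^k$. Jensen's inequality gives $\langle S(T_s)\rangle\ge B(x_s/z)$, while $\langle S(T)\rangle\le\langle B(T/z)\rangle=qB(x_s/z)$. Therefore $p_{\cal R}\ge p/q$, and in particular $q\ge p$.

Conversely, consider a process that succeeds at time $x_s$ with probability $p$, fails at $x_s$ with probability $q-p$, and fails at $z$ otherwise. It is consistent with the data. For any cutoff, an attempt succeeds with at most $p/q$ times its probability of completion. Summing over attempts as in Eq.~(\ref{lower}) gives $p_{\cal R}\le p/q$ for every protocol.

If $x_s^k\ge\mu_k$, no gain can be guaranteed. In this case the data fix $x_f=\langle T_f^k\rangle^{1/k}\le x_s$. Take $T_s=x_sY$ and $T_f=x_fY$, where $\langle Y^k\rangle=1$ and $\langle Y^l\rangle=\mu_l/[px_s^l+(1-p)x_f^l]$. This ratio is at least one by Jensen's inequality, so such a $Y$ exists. Now $\Pr[T_s\le\tau]\le\Pr[T\le\tau]$ for all $\tau$, and the same summation gives $p_{\cal R}\le p$.

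\subsection{Low-order moments}

The Poisson strategies of Ref.~\cite{NB} use $k=1$ and $l=2$. For $\langle T_s\rangle<\mu$, Eq.~(\ref{success}) becomes
\begin{equation}
p_*=p\Big[1+\frac{(\mu-\langle T_s\rangle)^2}{\sigma^2}\Big],\qquad
S(x)=\Big(1-\frac xz\Big)_+^2,\qquad z=\mu+\frac{\sigma^2}{\mu-\langle T_s\rangle}.
\end{equation}
The worst case is the two-point distribution of Cantelli's inequality. As $\langle T_s\rangle\to\mu$, the better of the two Poisson estimates in Ref.~\cite{NB} gives a relative gain $(\mu-\langle T_s\rangle)^2/(2\mu_2)$. The optimal gain is larger by the factor $2\mu_2/\sigma^2>2$.

The gamma strategies of Ref.~\cite{NB} use $k=2$ and $l=3$. Here the optimal protocol has $S(x)=1-3(x/z)^2+2(x/z)^3$ for $x\le z$, and it gives a gain whenever $\langle T_s^2\rangle<\mu_2$. One of the gamma estimates uses $\langle T_s^3\rangle$ as well. That estimate is largest when $\langle T_s^3\rangle$ takes its minimal value $x_s^3$, as it does in our worst-case process. It therefore never exceeds $p/q$ either.

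\section{Discussion and conclusion}

We have replaced sufficient conditions for effective restart by exact ones, summarized for the mean completion time in Table \ref{table}. Each comes with an explicit protocol and a matching worst-case process, so no better guarantee can be derived from the same data.

Partial information changes the form of the best protocol. Periodic restart is optimal for a known distribution, but with only a few moments an unfavorable process can place its weight just beyond any fixed period. Randomizing the cutoff removes this weakness. Poisson and gamma protocols do randomize, but they put weight on long cutoffs, which are wasteful for the worst-case process. The optimal cutoff is both random and bounded.

Several questions remain. Beyond four moments we have the identity (\ref{minimax}) but no closed-form protocol. Nikitin and Belan \cite{NB} asked whether their recommended rates approach the optimal ones as moments are added, and how fast. We have proved the analogous convergence of the best guaranteed mean time for moment-determinate distributions, but have not found its rate. For the success probability, we have not determined the optimum when medians or further conditional moments are supplied. Finally, the data were treated as exact, apart from the highest moment in Eq.~(\ref{class}); sampling errors deserve a separate analysis.

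\appendix

\section{Justification of Eq.~(\ref{class})}\label{A}

A finite sequence with positive definite Hankel matrices $(\mu_{i+j})$ and $(\mu_{i+j+1})$ is the moment sequence of a distribution on $[0,\infty)$ \cite{KS}. Increasing its last entry preserves this property.

Let $P\in{\cal P}_n$ have $n$th moment $\mu_n'<\mu_n$. For $0<\epsilon<1$, choose $Q_\epsilon$ with moments $\mu_1,\dots,\mu_{n-1}$ and $n$th moment $\mu_n'+(\mu_n-\mu_n')/\epsilon$. Then $P_\epsilon=(1-\epsilon)P+\epsilon Q_\epsilon$ has exactly the prescribed moments. Under any protocol, the mean time spent in the first $J$ attempts with $P_\epsilon$ is at least $(1-\epsilon)^J$ times its value with $P$. Letting $\epsilon\to0$ and then $J\to\infty$ shows that $P$ does not raise the supremum in Eq.~(\ref{V}).

\section{Derivation of Eq.~(\ref{Vmed})}\label{B}

Let $H(c)=c[1-\ln(2-2d/c)]$, which is linear when $d=0$. For $d>0$ we have $H(2d)=2d$ and $H'=1-\ln(2-2r)-r/(1-r)$, where $r=d/c$. This derivative decreases with $r$ and vanishes at $r=1/2$. So $H$ increases without bound for $c>2d$, and $\hat c$ is unique.

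Put $c=\min(u+m+2d,\hat c)$ and $b=c-u-2d\in(0,m]$. There is an $a\in[0,b]$ for which Eq.~(\ref{sz}) gives $s=1/2$. If $c=\hat c$, take $a=0$. Otherwise $b=m$, and $H(c)<u+2d$ means that $s>1/2$ at $a=0$. At $a=m$ we have $s=(u+d)/(u+m+2d)\le1/2$, so such an $a$ exists by continuity.

Take the first two terms of Eq.~(\ref{family}) with these parameters, and place the remaining weight $1/2$ at $\mu+\Delta$. The equality in Eq.~(\ref{res}) at $\tau=b$ shows that the lower half has mean $c-2d-b=u$. Since $b\le m\le\mu+\Delta$, this distribution has the prescribed mean, median and absolute deviation. It satisfies Eq.~(\ref{res}) for $\tau<\mu+\Delta$, and for larger $\tau$ the left side equals $c_0$. It is thus $\min(c,c_0)$-resistant, which gives the lower bound in Eq.~(\ref{Vmed}).

\section{Derivation of Eqs.~(\ref{threshold})--(\ref{m3})}\label{C}

For $P_{0,b,c}$, the function $G(x)=\langle(T-x)_+\rangle$ equals $g+(c-d)e^{-x/c}$ on $[0,b]$ and $s(z-x)$ on $[b,z]$. The identities $\langle T^2\rangle=2\int G\,dx$ and $\langle T^3\rangle=6\int xG\,dx$ give Eqs.~(\ref{m2}) and (\ref{m3}).

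If $D\ge\mu c_0$, consider the distribution on $\{0,\mu_2/\mu\}$ with mean $\mu$. It has third moment $\mu_2^2/\mu$ and so belongs to ${\cal P}_3$. Its weight at zero is $\sigma^2/\mu_2\le d/c_0$, which makes it $c_0$-resistant. Hence $V_3=c_0$.

Now let $D<\mu c_0$, which is equivalent to $c_-\equiv d\mu_2/\sigma^2<c_0$. At fixed $c\in(d,c_0)$, the right side of Eq.~(\ref{m2}) increases strictly with $b$, from $\mu^2c/(c-d)$ to infinity. The equation has a root $b>0$ exactly when $c>c_-$. This root is unique and continuous in $c$. Let $M(c)$ be the corresponding right side of Eq.~(\ref{m3}). We find its limits at both ends of $(c_-,c_0)$.

As $c\to c_-$, we have $b\to0$. For $d>0$ this follows by continuity. For $d=0$, Eq.~(\ref{m2}) keeps $s$ bounded away from zero, so $b=c\ln(1/s)\to0$. In both cases the distribution tends to the two-point one above, and $M\to\mu_2^2/\mu$.

As $c\to c_0$, that is $g\to0$, rewrite Eq.~(\ref{m2}) as
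\begin{equation}\label{Deq}
D=c^2s-g^2/s-2g(b-\mu).
\end{equation}
Here $g^2/s$ is bounded, so $b=O(\ln(1/g))$ and $gb,\,gb^2\to0$. Thus the difference of the positive quantities $c^2s$ and $g^2/s$ tends to $D$, while their product tends to zero. There are three cases.
\begin{itemize}
\item If $D>0$, then $s\to D/c_0^2$, $\ell\to c_0$ and $b\to c_0\ln(\mu c_0/D)$. Equation (\ref{m3}) gives $M\to\mu_3^*$.
\item If $D=0$, then $s\to0$ and $b\to\infty$. Once $b>\mu$, Eq.~(\ref{Deq}) gives $g\le cs$, so $\ell\le2c$. Hence $M\to6\mu c_0^2=\mu_3^*$.
\item If $D<0$, then $g^2/s\to|D|$. The term $s\ell^3$ dominates Eq.~(\ref{m3}), and $M\simeq D^2/g\to\infty$.
\end{itemize}

The function $M$ is injective. Indeed, if $M(c)=M(c')$, then by Sec.~\ref{three} both $c$ and $c'$ equal $V_3$ for the same data. Also, $M>\mu_2^2/\mu$ by the Cauchy--Schwarz inequality. Being continuous, $M$ therefore increases strictly from $\mu_2^2/\mu$ to $\mu_3^*$. This proves existence and uniqueness of the solution for $\mu_3<\mu_3^*$. It also shows that $\mu_3^*>\mu_2^2/\mu$ whenever $D<\mu c_0$.

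Finally, let $0\le D<\mu c_0$ and $\mu_3\ge\mu_3^*$. Take $P_{0,b,c_0}$ with $s=D/c_0^2$, where $b=\infty$ if $D=0$. Its moments are $\mu,\mu_2,\mu_3^*$. It is a $c_0$-resistant member of ${\cal P}_3$, so $V_3=c_0$.

\section{Solvability of Eq.~(\ref{m4})}\label{D}

We show that $V_4=V_3$ when Eq.~(\ref{m4}) has no solution. Clearly $V_4\le V_3\le c_0$.

Let $P_G$ be the unique two-point distribution with moments $\mu,\mu_2,\mu_3$, and let $0<x_1<x_2$ be its atoms. Since $\langle(T-x_1)^2(T-x_2)^2\rangle\ge0$, it has the smallest possible fourth moment $\mu_4^-<\mu_4$. If $x_2-x_1\le c_0$, then $P_G$ is $c_0$-resistant and $V_4=V_3=c_0$. Assume from now on that $x_2-x_1>c_0$.

For $0\le a<x_1$, let $c(a)$ be the largest $c$ for which ${\cal P}_3$ contains a $c$-resistant distribution supported on $[a,\infty)$. For such distributions, the substitution $T\to T-a$, $d\to d+a$ preserves both $c_0$ and Eq.~(\ref{res}). Section \ref{three}, applied to the shifted data, therefore determines $c(a)$. By its definition $c(a)$ is nonincreasing, and $c(0)=V_3$.

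Let $A=\{a:c(a)<c_0\}$. For $a\in A$ there is a unique $P_a=P_{a,b,c(a)}$ with moments $\mu,\mu_2,\mu_3$. Denote its fourth moment by $M_4(a)$. The threshold (\ref{threshold}) is lower semicontinuous in the data, so $A$ is open in $[0,x_1)$. At $a=x_1$ the shifted moments, marked by primes, satisfy $\mu_2'/\mu'=x_2-x_1>c_0$ and $\mu_3'=\mu_2'^2/\mu'$. By Appendix \ref{C}, this third moment is strictly below its threshold. Hence $A$ is a nonempty interval with right endpoint $x_1$.

Consider a sequence $a_j\in A$ with $a_j\to a\in[0,x_1]$ and $\sup_jc(a_j)<c_0$. The shifted Eq.~(\ref{m2}) keeps $s$ away from zero, so $b$ and $z$ stay bounded. The values $c(a_j)$ also stay away from zero: by monotonicity if $a=0$, and because $c(a_j)>a_j$ otherwise. A subsequence of $P_{a_j}$ thus converges, with all its moments, to some $P_{a,b,c}$ with $c<c_0$ and moments $\mu,\mu_2,\mu_3$.

If $a=x_1$, this limit is $P_G$, because $\langle(T-x_1)(T-x_2)^2\rangle=0$. If $a<x_1$, then $b>a$, since $P_G$ is the only two-point candidate. In that case $a\in A$ and the limit is $P_a$. Together with the monotonicity of $c(a)$ and the openness of $A$, this gives three facts:
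\begin{itemize}
\item $M_4$ is continuous on $A$;
\item $M_4(a)\to\mu_4^-$ as $a\to x_1$;
\item if $0\notin A$, then $c(a)\to c_0$ at the left endpoint of $A$.
\end{itemize}

If Eq.~(\ref{m4}) has no solution, the first two facts force $M_4<\mu_4$ throughout $A$. Every $P_a$ then belongs to ${\cal P}_4$, so $V_4\ge\sup_Ac(a)$. By monotonicity and the third fact, this supremum equals $c(0)=V_3$.

\section{Derivation of Eq.~(\ref{minimax})}\label{E}

The class ${\cal P}_n$ is convex. It is also weakly compact, because the bound on $\langle T^n\rangle$ gives tightness and uniform integrability of the lower powers. By right continuity, Eq.~(\ref{res}) is equivalent to
\[
f_\tau(P)\equiv d+\langle\min(T,\tau)\rangle-c\Pr[T<\tau]\ge0\qquad\text{for all finite }\tau>0 .
\]
Each $f_\tau$ is affine and upper semicontinuous in $P$. The $c$-resistant members of ${\cal P}_n$ therefore form a compact set that shrinks as $c$ grows, and there is a largest $c=\bar c$ for which it is nonempty. This $\bar c$ is the right side of Eq.~(\ref{minimax}), and $V_n\ge\bar c$ by Eq.~(\ref{lower}).

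For $c>\bar c$, the open sets $\{f_\tau<0\}$ cover ${\cal P}_n$. Choose a finite subcover, with periods $\tau_1,\dots,\tau_J$. The convex set
\[
\{y\in\mathbb R^J:\ y_i\le f_{\tau_i}(P)\ \text{for all }i,\ \text{for some }P\in{\cal P}_n\}
\]
does not meet the nonnegative orthant. A separating hyperplane gives probabilities $\omega_i$ such that $\sum_i\omega_if_{\tau_i}(P)\le0$ on ${\cal P}_n$. Drawing the cutoff $\tau_i$ with probability $\omega_i$ then guarantees $\langle T_{\cal R}\rangle\le c$, by Eq.~(\ref{upper}). Hence $V_n=\bar c$.

Finally, the classes ${\cal P}_n$ are nested, so $V_n$ decreases to a limit $V_\infty$, which is at least the optimum of the true process. The $V_\infty$-resistant members of ${\cal P}_n$ form nested, nonempty compact sets. A distribution in their intersection has all the moments of the true process. If the moments determine the distribution, the true process is itself $V_\infty$-resistant, and so $V_\infty=\inf_\tau\langle T_\tau\rangle$.

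\end{document}
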